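\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{subsection}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\ha}[1]{\widehat{#1}}
\newcommand{\down}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
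\newtheorem{de}[subsection]{}

\title{Smoothings of Fano varieties of coindex at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Fano variety $X$ of dimension $n\ge 4$ with isolated
complete intersection singularities is smoothable whenever $-K_X$ is a
sum of $n-3$ ample base point free divisors. The singularities are
otherwise arbitrary. In particular, ordinary double points and other
$1$-rational points are allowed. We also give two pointwise criteria
which do not assume base point freeness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{definition}\label{def-main}
An \emph{ICI variety} is a normal projective variety whose singular
points are isolated local complete intersections. It is \emph{Fano} if
$-K_X$ is ample, and \emph{smoothable} if its Kuranishi family has a
smooth fiber.

For a singular point $P\in X$, let $T^1_P$ be the space of first order
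deformations of $(X,P)$ and let $r(P)$ be the embedding codimension, so
that $T^1_P/\mm_PT^1_P\simeq\CC^{r(P)}$. We call $P$ \emph{removable}
if the map
\[
\Ext^1(\Omega^1_X,\OO_X)\longrightarrow T^1_P/\mm_PT^1_P
\]
is surjective. An ICI Fano variety all of whose singular points are
removable is smoothable (see Proposition~\ref{prop-def}).
\end{definition}

\begin{de}
Fano threefolds with Gorenstein terminal singularities are smoothable
by Namikawa's theorem \cite{Nam97}; the case of ordinary double points
goes back to Friedman \cite{Fri86}. In higher dimensions the smoothing
problem was studied by Friedman and Laza \cite{FL} for hypersurface
singularities and by Tenie \cite{Ten26} for complete intersections (see
also \cite{Ima26}). By \cite{Ten26}, an ICI Fano variety with Du Bois
singularities deforms to one with only $1$-rational singularities.

The $1$-rational points are the ones that these methods leave in place.
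They do not exist in dimension three. For $n\ge4$, however, they
include the simplest singularities, beginning with the ordinary double
point.

In this paper we remove the restriction on the singularities for Fano
varieties of coindex at most four whose fundamental linear system is
base point free.
\end{de}

\begin{theorem}\label{thm-main}
Let $X$ be an ICI Fano variety of dimension $n\ge4$. Assume that
\[
-K_X\sim H_1+\dots+H_{n-3},
\]
where the $H_i$ are ample Cartier divisors and the systems $|H_i|$ are
base point free. Then every singular point of $X$ is removable, and $X$
is smoothable.
\end{theorem}

\begin{corollary}\label{cor-main}
Let $X$ be an ICI Fano variety of dimension $n\ge 4$ with
$-K_X\sim\ell H$, where $\ell\ge n-3$ and $|H|$ is base point free.
Then $(X,H)$ deforms to a pair $(X',H')$ with the same properties and
with $X'$ smooth. The degree $H^n$, the number $h^0(H)$ and the Picard
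number are preserved.
\end{corollary}

Local-to-global obstructions do occur in this range: the singular
points cannot in general be deformed independently
(Example~\ref{ex-quintic}).

Theorem~\ref{thm-main} is proved by cutting $X$ down to a threefold
with trivial canonical class passing through the given point. Freeness
is used only mildly, and the precise result is as follows.

\begin{definition}
A \emph{ladder} through $P\in X$ is a chain of ICI varieties
\[
X=X_n\supset X_{n-1}\supset\dots\supset X_3\ni P
\]
such that $X_{j-1}$ is an ample Cartier divisor on $X_j$, and
$-(K_{X_j}+X_{j-1})$ is ample for $j\ge5$ and linearly trivial for
$j=4$.
\end{definition}

\begin{theorem}\label{thm-ladder}
Let $X$ be an ICI Fano variety of dimension $n\ge4$ and let $P$ be a
singular point which is not removable. Then for every ladder through
$P$ the following hold.
\begin{enumerate}
\item $(X_3,P)$ is an ordinary double point, and
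$(X_4,P)\simeq\{z_1^2+\dots+z_4^2=u^h\}$ for some $h\ge2$.
\item $P$ is a base point of $|{-}hK_{X_4}|$.
\end{enumerate}
\end{theorem}

The next theorem applies to Fano varieties of any index.

\begin{definition}
For an ample Cartier divisor $A$, let $\varepsilon_1(A;P)$ be the
supremum of the ratios $l/m$ such that the common zero locus of
$H^0(X,\OO_X(mA)\otimes\mm_P^l)$ has dimension at most one. This is
one of the successive minima of $A$ (cf.\ \cite{AI20}). It is not less
than the Seshadri constant of $A$ at $P$.
\end{definition}

\begin{theorem}\label{thm-curves}
Let $X$ be an ICI Fano variety of dimension $n\ge3$. A singular point
$P$ is removable if
\[
\varepsilon_1(-K_X;P)>n-r(P)-2.
\]
\end{theorem}

Thus finitely many curves of small degree through $P$ never obstruct
the smoothing.

\begin{corollary}\label{cor-codim}
Let $X$ be an ICI Fano variety of dimension $n\ge3$ with
$-K_X\sim\ell H$ and $|H|$ base point free. Then all singular points of
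a general small deformation of $X$ have embedding codimension at most
$n-\ell-2$.
\end{corollary}

\begin{remark}
These results fall short of a complete analogue of Namikawa's theorem.
We do not prove that \emph{every} ICI Fano fourfold is smoothable. By
Theorems~\ref{thm-ladder} and~\ref{thm-curves}, a counterexample must
have a hypersurface point $P$ with $\varepsilon_1(-K_X;P)\le1$ such
that either no member of $|{-}K_X|$ through $P$ has isolated
singularities, or $P$ is of type $\mathrm A_{h-1}$ and is a base point
of $|{-}hK_X|$.
\end{remark}

\begin{de}
Several ingredients are known. Vanishing theorems of Akizuki--Nakano
type are the basis of \cite{Nam97}, \cite{FL} and \cite{Ten26}. The
use of the Picard group in Lemma~\ref{lem-node} follows Namikawa and
Steenbrink \cite{NS95}. The last step \ref{periods} is a variant of the
proof by periods of Friedman's relation \cite{Fri86}, \cite{RT09}. For
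hypersurfaces in projective space, conditions imposed by singular
points are studied by related methods in \cite{MP19}. What we add is a
bound for the pole of an obstruction class (Lemma~\ref{lem-pole}) and
the descent of this class along a ladder (Lemma~\ref{lem-cut}).
\end{de}

\begin{de}\textbf{Conventions.}
The ground field is $\CC$, and $\Omega^1_X$ is the sheaf of K\"ahler
differentials. A \emph{node} is an ordinary double point. We write
$\Gr^1$ for the first graded piece of the Hodge filtration.
\end{de}

\section{Preliminaries}

Throughout this section $X$ is an ICI variety of dimension $n\ge3$.

\begin{de}\textbf{Residues.}\label{residues}
Near a singular point $P$ write
\[
X=\{f_1=\dots=f_r=0\}\subset M,\qquad f_j\in\mm_{M,P}^2,
\]
where $r=r(P)$ and $M$ is a smooth affine variety of dimension $N=n+r$.
Choose \'etale coordinates $x_1,\dots,x_N$ on $M$ whose only common
zero is $P$. The Jacobian matrix gives an exact sequence
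\begin{equation}\label{eq-conormal}
0\longrightarrow\OO_X^{\,r}\longrightarrow\OO_X^{\,N}
\longrightarrow\Omega^1_X\longrightarrow0.
\end{equation}
Hence $\Omega^1_X$ has depth $n-1$ at $P$, and
\[
H^{n-1}_P(\Omega^1_X)=
\Ker\bigl(H^n_P(\OO_X)^r\to H^n_P(\OO_X)^N\bigr).
\]
The socle of $H^n_P(\OO_X)$ is one-dimensional, and the entries of the
Jacobian matrix lie in $\mm_P$. Therefore the socle $S_P$ of
$H^{n-1}_P(\Omega^1_X)$ is the whole socle of $H^n_P(\OO_X)^r$. In
particular $S_P\simeq\CC^r$.

Let $A$ be a Cartier divisor, trivialized near $P$. In the exact
sequence
\begin{equation}\label{eq-residue}
H^{n-2}(X\setminus P,\Omega^1_X(-A))\longrightarrow
H^{n-1}_P(\Omega^1_X)\longrightarrow H^{n-1}(X,\Omega^1_X(-A))
\end{equation}
the first map is called the \emph{residue}. For an affine neighborhood
$U$ of $P$, the residue identifies $H^{n-2}(U\setminus P,\Omega^1_X)$
with $H^{n-1}_P(\Omega^1_X)$.

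By Serre duality and local duality, the map in
Definition~\ref{def-main} is dual to
$S_P\to H^{n-1}(X,\Omega^1_X(K_X))$. Thus \emph{$P$ is removable if and
only if no class in $H^{n-2}(X\setminus P,\Omega^1_X(K_X))$ has a
non-zero residue lying in $S_P$.}
\end{de}

\begin{theorem}[{\cite{AMPW23}, cf.\ \cite[\S6]{EV92}}]\label{thm-AN}
Let $V$ be a smooth projective variety of dimension $n$, let $F$ be a
reduced simple normal crossing divisor, and let $L$ be a Cartier
divisor. Let $\Theta$ be a $\QQ$-divisor supported on $F$ such that
$L-\Theta$ is ample. Then
\[
H^q\bigl(V,\Omega^1_V(\log F)(\down\Theta-L)\bigr)=0
\qquad\text{for } q\le n-2.
\]
\end{theorem}

\begin{lemma}\label{lem-van}
Let $A$ be an ample Cartier divisor on $X$. Then
\begin{enumerate}
\item $H^q(X,\Omega^1_X(-A))=0$ for $q\le n-2$;
\item $H^q(X,\OO_X(-A))=0$ for $q\le n-1$.
\end{enumerate}
In particular, if $X$ is Fano, then $H^q(X,\OO_X)=0$ for $q>0$.
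\end{lemma}

\begin{proof}
The two sheaves have depth $n-1$ and $n$ at the singular points. So the
groups in question inject into the cohomology of $X\setminus\Sing X$.

Take a log resolution $\pi:\ti X\to X$ which is a sequence of blowups
over $\Sing X$. Let $F$ be its reduced exceptional divisor, and choose
an effective exceptional $\QQ$-divisor $\Theta$ with $\down\Theta=0$
and $\pi^*A-\Theta$ ample. The injections factor through the cohomology
of $\Omega^1_{\ti X}(\log F)(-\pi^*A)$ and of $\OO_{\ti X}(-\pi^*A)$,
respectively. These groups vanish by Theorem~\ref{thm-AN} and by the
Kawamata--Viehweg theorem. The last assertion is Serre dual to (2) with
$A=-K_X$.
\end{proof}

\begin{proposition}[cf.\ \cite{Nam97}, \cite{FL}]\label{prop-def}
If $X$ is Fano, then its Kuranishi space is smooth, and a general fiber
of the Kuranishi family has no singularities near the removable points.
\end{proposition}

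\begin{proof}
Obstructions lie in $\Ext^2(\Omega^1_X,\OO_X)$. This space is dual to
$H^{n-2}(X,\Omega^1_X(K_X))$, which is zero by Lemma~\ref{lem-van}.

Let $t_a$ be coordinates on the base. Near $P$ the family is given by
equations $f_j+\sum_a t_ag_{ja}+\dots=0$. If $P$ is removable, then the
matrix $(g_{ja}(P))$ has rank $r$, so the total space is smooth at $P$.
By Sard's theorem a general fiber is smooth near $P$.
\end{proof}

\begin{de}\textbf{Some facts from Hodge theory.}\label{hodge}
Let $V$ be a normal projective variety with isolated singularities. Let
$\ti V\to V$ be a log resolution which is an isomorphism over the
smooth locus, with reduced exceptional divisor $F$. We use the
following facts (see \cite{DB81}, \cite[Ch.~5, 7]{PS08}).

(a) For $q\ge1$ one has
\[
\Gr^1H^{q+1}(V,\CC)=H^q\bigl(\ti V,\Omega^1_{\ti V}(\log F)(-F)\bigr).
\]

(b) The pull-back of K\"ahler forms defines maps
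\[
\gamma_V:H^q(V,\Omega^1_V)\longrightarrow\Gr^1H^{q+1}(V,\CC)
\]
which are functorial in $V$. For a line bundle $L$, the class
$d\log L\in H^1(V,\Omega^1_V)$ is sent to $c_1(L)$, up to a universal
non-zero constant.

We also need the Lefschetz theorem for local complete intersections
\cite[Part~II]{GM88}.

(c) If $Y$ is an ample effective Cartier divisor on the ICI variety
$X$, then $H^i(X,\CC)\to H^i(Y,\CC)$ is injective for $i\le n-1$.
\end{de}

\section{Poles of residue classes}

In this section we bound the poles of the elements of $S_P$ on a
resolution and prove Theorem~\ref{thm-curves}.

\begin{de}\textbf{Setup.}\label{setup-weights}
In the notation of \ref{residues}, give $x_i$ a positive integral
weight $w_i$, where $\gcd(w_i)=1$, and put $|w|=\sum w_i$. Let $d$ be
an integer such that $d>w_i$ for all $i$ and each $f_j$ has weighted
order at least $d$. Put
\[
k:=|w|-(r+1)d.
\]
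Let $M'\to M$ be the weighted blowup, with exceptional divisor $E$.
Write $U=X\cap M$, and assume that $P$ is the only singular point of
$U$.

Let $\pi:\ti U\to U$ be a resolution which lifts to a morphism
$g:\ti U\to M'$. Let $F$ be a reduced simple normal crossing divisor
containing $\pi^{-1}(P)$, and put $Z:=g^*E$. This is an effective
$\QQ$-divisor with support $\pi^{-1}(P)$.
\end{de}

\begin{lemma}\label{lem-pole}
For every $e\in S_P\subset H^{n-2}(U\setminus P,\Omega^1_X)$, the
pull-back of $e$ to $\pi^{-1}(U\setminus P)$ extends to a class in
\[
H^{n-2}\bigl(\ti U,\Omega^1_{\ti U}(\log F)(\down{kZ})\bigr).
\]
\end{lemma}

\begin{proof}
The cohomology of the divisorial sheaf $\OO_{M'}(jE)$ is computed by
the \v Cech complex of the standard toric charts, one monomial at a
time. One finds that $H^q(M',\OO(jE))=0$ for $q\ne0,N-1$. Moreover,
$H^{N-1}(M',\OO(jE))$ is the subspace of
$H^{N-1}(M\setminus P,\OO_M)=H^N_P(\OO_M)$ spanned by the monomials
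\begin{equation}\label{eq-monomials}
x_1^{-a_1}\cdots x_N^{-a_N},\qquad a_i\ge1,\qquad \sum w_ia_i\le j.
\end{equation}

Multiplication by $f_1,\dots,f_r$ maps $\OO((j+d)E)$ to $\OO(jE)$. So
we can form a Koszul complex $\mathscr K(j)$ on $M'$ whose term of
degree $-i$ is
\[
\OO\bigl((j+id)E\bigr)^{\binom ri},\qquad 0\le i\le r.
\]
It need not be exact along $E$. Over $M\setminus P$ it is a resolution
of $\OO_{U\setminus P}$.

Since $n-1>0$, only the term of degree $-r$ contributes to
$\mathbb H^{n-1}(M',\mathscr K(j))$. This group is therefore the
annihilator of $(f_1,\dots,f_r)$ in $H^{N-1}(M',\OO((j+rd)E))$.
Restriction to $M\setminus P$ embeds it into the annihilator of the
same ideal in $H^N_P(\OO_M)$, which is $H^n_P(\OO_X)$. The socle of the
latter is spanned by $(x_1\cdots x_N)^{-1}$. By \eqref{eq-monomials},
\begin{equation}\label{eq-koszul}
\mathbb H^{n-1}(M',\mathscr K(j))\quad
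\begin{cases}
\text{is zero} & \text{if } j+rd<|w|,\\
\text{is the socle of } H^n_P(\OO_X) & \text{if } j+rd=|w|.
\end{cases}
\end{equation}

The derivative $\partial f_j/\partial x_i$ has weighted order at least
$d-w_i$. Hence the Jacobian matrix defines a morphism of complexes
\[
\mathscr K(k+d)^r\longrightarrow\bigoplus_{i=1}^N\mathscr K(k+w_i).
\]
Let $\mathscr C$ be its cone. By \eqref{eq-conormal}, over
$M\setminus P$ the complex $\mathscr C$ is a resolution of
$\Omega^1_{U\setminus P}$. We have
\[
(k+d)+rd=|w|,\qquad (k+w_i)+rd<|w|.
\]
So \eqref{eq-koszul} shows that the connecting map
\[
\mathbb H^{n-2}(M',\mathscr C)\longrightarrow
\mathbb H^{n-1}(M',\mathscr K(k+d))^r=S_P
\]
is surjective. In other words, $e$ extends to a class in
$\mathbb H^{n-2}(M',\mathscr C)$.

Finally, send a local section $(a_i)$ of
$\mathscr C^0=\bigoplus\OO((k+w_i)E)$ to the form
$\sum g^*a_i\cdot d(g^*x_i)$. Along a component of $F$ of multiplicity
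$z$ in $Z$, the function $g^*a_i$ has order at least $-(k+w_i)z$. The
form $d(g^*x_i)$ has order at least $w_iz$ as a section of
$\Omega^1_{\ti U}(\log F)$. The sum therefore has order at least $-kz$.
The image of $\mathscr C^{-1}$ is sent to zero, because $f_j$ and
$df_j$ vanish on $\ti U$. We obtain a morphism
\[
\mathscr C\longrightarrow
Rg_*\,\Omega^1_{\ti U}(\log F)(\down{kZ})
\]
which is the usual pull-back of forms over $M\setminus P$. This proves
the lemma.
\end{proof}

\begin{de}\label{two-choices}
We use two choices of weights.

(a) The choice $w=(1,\dots,1)$, $d=2$ is always possible. It gives
\[
k=n-r-2,\qquad \OO_{\ti U}(-Z)=\mm_P\OO_{\ti U}.
\]

(b) Assume that $n=3$, $r=1$, and $P$ is not a node. After a linear
change of coordinates, the quadratic part of $f_1$ does not involve
$x_4$. Then $w=(3,3,3,2)$, $d=6$ is possible, and $k=-1$.
\end{de}

\begin{proof}[Proof of Theorem~\ref{thm-curves}]
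Put $A=-K_X$ and $k=n-r(P)-2$. Choose positive integers $l$, $m$ with
$l/m>k$ such that the base ideal $\mathfrak b\subset\mm_P^l$ of
$H^0(\OO_X(mA)\otimes\mm_P^l)$ has zero locus of dimension at most one.
Let $B$ be the union of this locus and $\Sing X$.

Take a log resolution $\pi:\ti X\to X$ of $\mathfrak b$ and $\mm_P$ by
blowups over $B$, such that $F=\pi^{-1}(B)$ is a simple normal crossing
divisor. Write $\mathfrak b\OO_{\ti X}=\OO(-G)$ and
$\mm_P\OO_{\ti X}=\OO(-Z)$. Then $G\ge lZ$, and $m\pi^*A-G$ is nef.
Choose an effective divisor $F_0$ supported on $F$ such that $-F_0$ is
$\pi$-ample. For rational $0<\delta\ll\epsilon\ll1$ put
\[
\Theta:=\frac{1-\epsilon}{m}\,G+\delta F_0 .
\]
Then $\Theta\ge0$, $\Theta\ge kZ$, and
\[
\pi^*A-\Theta=(1-\epsilon)\Bigl(\pi^*A-\frac Gm\Bigr)
+(\epsilon\pi^*A-\delta F_0)
\]
is ample. By Theorem~\ref{thm-AN}, the sheaf
$\GG:=\Omega^1_{\ti X}(\log F)(\down\Theta-\pi^*A)$ satisfies
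$H^{n-2}(\ti X,\GG)=0$.

Let $\eta\in H^{n-2}(X\setminus P,\Omega^1_X(-A))$ have residue in
$S_P$. Its pull-back is a class of $\GG$ on $\pi^{-1}(X\setminus P)$.
By Lemma~\ref{lem-pole} and \ref{two-choices}(a), the restriction of
this class to $\pi^{-1}(U\setminus P)$ extends over $\pi^{-1}(U)$. By
the Mayer--Vietoris sequence the pull-back extends to $\ti X$, and so
it is zero. Hence $\eta|_{X\setminus B}=0$.

Now $\Omega^1_X$ has depth at least $n-1$ at every point of the scheme
$B$. Indeed, at the singular points this follows from
\eqref{eq-conormal}, and elsewhere it holds because
$\operatorname{codim}B\ge n-1$. Therefore the restriction
\[
H^{n-2}(X\setminus P,\Omega^1_X(-A))\longrightarrow
H^{n-2}(X\setminus B,\Omega^1_X(-A))
\]
is injective. Thus $\eta=0$, and $P$ is removable by \ref{residues}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-codim}]
The morphism given by $|H|$ is finite. So the members of $|H|$ through
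$P$ have finitely many common points, and
$\varepsilon_1(-K_X;P)\ge\ell$. Hence every point with
$r(P)>n-\ell-2$ is removable. The assertion follows from
Proposition~\ref{prop-def} and the upper semicontinuity of the
embedding dimension.
\end{proof}

\section{Restriction to a divisor}

\begin{lemma}\label{lem-cut}
Let $X$ be an ICI variety of dimension $n\ge4$ and let $P$ be a
singular point which is not removable. Let $Y\ni P$ be a Cartier
divisor which is itself an ICI variety. Then there are a non-zero
element $e_Y\in S_P(Y)$ and a class
\[
\beta\in H^{n-2}\bigl(X,\Omega^1_X(K_X+Y)\bigr)
\]
which have the same image in $H^{n-2}(Y,\Omega^1_Y(K_Y))$.
\end{lemma}

\begin{proof}
By \ref{residues} there is $0\ne e\in S_P(X)$ with zero image in
$H^{n-1}(X,\Omega^1_X(K_X))$. Let $s$ be a local equation of $Y$. The
sheaf $\Omega^1_X$ is torsion free, so \eqref{eq-conormal} remains
exact on $Y$. Hence
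\[
H^{n-2}_P(\Omega^1_X|_Y)=
\Ker\bigl(H^{n-1}_P(\OO_Y)^r\to H^{n-1}_P(\OO_Y)^N\bigr),
\]
and this module contains the socle of $H^{n-1}_P(\OO_Y)^r$.

The connecting map $H^{n-1}_P(\OO_Y)\to H^n_P(\OO_X)$ is injective, so
it identifies the socles. Consider the sequence
\[
0\longrightarrow\Omega^1_X(K_X)\longrightarrow\Omega^1_X(K_X+Y)
\longrightarrow\Omega^1_X|_Y(K_Y)\longrightarrow0.
\]
Its connecting map in local cohomology sends some non-zero socle
element $e'\in H^{n-2}_P(\Omega^1_X|_Y)$ to $e$. The image of $e'$ in
$H^{n-2}(Y,\Omega^1_X|_Y(K_Y))$ is then killed by the global connecting
map. So it is the restriction of a class $\beta$ as in the statement.

Let $e_Y$ be the image of $e'$ in $H^{n-2}_P(\Omega^1_Y)$. It lies in
the socle, and it remains to show that $e_Y\ne0$. If
$s\notin\mm_P^2$, we take a lifting of $s$ as the coordinate $x_N$. The
equations of $Y$ in $\{x_N=0\}$ are the restrictions of the $f_j$, and
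$\Omega^1_X|_Y\to\Omega^1_Y$ induces the identity on the left hand
terms of \eqref{eq-conormal}. If $s\in\mm_P^2$, then the equations of
$Y$ in $M$ are $f_1,\dots,f_r,s$, and the induced map is the inclusion
$\OO_Y^{\,r}\subset\OO_Y^{\,r+1}$ of a direct summand. In both cases
$e_Y\neq0$.
\end{proof}

\begin{corollary}\label{cor-cut}
If moreover $-(K_X+Y)$ is ample, then $P$ is not removable on $Y$.
\end{corollary}

\begin{proof}
In this case $\beta=0$ by Lemma~\ref{lem-van}.
\end{proof}

\section{Case $n=4$}

In this section we prove Theorem~\ref{thm-ladder} for fourfolds.

\begin{de}\textbf{Setup.}\label{setup-four}
Let $X$ be an ICI Fano fourfold and let $P$ be a singular point which
is not removable. Let $Y\in|{-}K_X|$ be an ICI threefold containing
$P$. By Lemma~\ref{lem-cut} there are $0\ne e_Y\in S_P(Y)$ and
$\beta\in H^2(X,\Omega^1_X)$ with the same image in
$H^2(Y,\Omega^1_Y)$.

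If $(Y,P)$ is a node, let $\ha Y\to Y$ be the blowup of $P$, with
exceptional divisor $Q\simeq\PP^1\times\PP^1$. Otherwise put
$\ha Y:=Y$. Let $\ti Y\to\ha Y$ be a log resolution which is an
isomorphism over the smooth locus, and let $F$ be its reduced
exceptional divisor. Denote by $\pi:\ti Y\to Y$ the composition, and
put
\[
\GG:=\Omega^1_{\ti Y}(\log F)(-F).
\]
Thus $H^q(\ti Y,\GG)=\Gr^1H^{q+1}(\ha Y,\CC)$ for $q\ge1$.
\end{de}

\begin{lemma}\label{lem-extend}
For a small affine neighborhood $U$ of $P$ in $Y$, the class
$e_Y\in H^1(U\setminus P,\Omega^1_Y)$ extends to
$H^1(\pi^{-1}(U),\GG)$.
\end{lemma}

\begin{proof}
Assume first that $(Y,P)$ is not a node. By \ref{two-choices}(a) if
$r\ge2$, and by \ref{two-choices}(b) if $r=1$, there are weights with
$k<0$. We may choose $\ti Y$ so that it maps to the corresponding
weighted blowup. Then $\down{kZ}\le-F$ over $U$, and
Lemma~\ref{lem-pole} applies.

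If $(Y,P)$ is a node, then \ref{two-choices}(a) gives $k=0$. So $e_Y$
extends to a class of $\Omega^1_{\ha Y}(\log Q)$. Since
$H^1(Q,\OO_Q)=0$, this class comes from a class of
$\Omega^1_{\ha Y}$, which is $\GG$ over $U$.
\end{proof}

\begin{lemma}\label{lem-beta}
One has $\beta=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-extend} the image of $e_Y$ in
$\mathbb H^2_P(R\pi_*\GG)$ is zero. Hence its image in
$H^2(\ti Y,\GG)=\Gr^1H^3(\ha Y,\CC)$ is zero. By \ref{hodge}(b), this
image is the pull-back of $\gamma_X(\beta)\in\Gr^1H^3(X,\CC)$.

We claim that $H^3(X,\CC)\to H^3(\ha Y,\CC)$ is injective. By
\ref{hodge}(c), the group $H^3(X,\CC)$ injects into $H^3(Y,\CC)$. It
also injects into the cohomology of a smooth ample divisor, so it is
pure of weight $3$. The kernel of $H^3(Y,\CC)\to H^3(\ha Y,\CC)$ is
either zero or a quotient of $H^2(Q,\CC)$, which has weight $2$. This
proves the claim. Since $\Gr^1$ is exact on mixed Hodge structures, we
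get $\gamma_X(\beta)=0$.

The restriction of $H^2(X,\Omega^1_X)$ to the smooth locus of $X$
factors through $\gamma_X$. It is injective, because $\Omega^1_X$ has
depth $3$ at the singular points. Hence $\beta=0$.
\end{proof}

\begin{lemma}\label{lem-node}
The point $(Y,P)$ is a node, and there is a class
$a\in H^2(Y\setminus P,\CC)$ whose restriction to the link of $P$ is
non-zero.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-beta} and \eqref{eq-residue}, the element $e_Y$ is
the residue of a class $\xi\in H^1(Y\setminus P,\Omega^1_Y)$. By
Lemma~\ref{lem-extend} and the Mayer--Vietoris sequence, the pull-back
of $\xi$ extends to a class
\[
\ti\xi\in H^1(\ti Y,\GG)=\Gr^1H^2(\ha Y,\CC).
\]

Lemma~\ref{lem-van} gives $H^2(X,\OO_X)=H^3(X,\OO_X(-Y))=0$, so
$H^2(Y,\OO_Y)=0$. A node is a rational singularity, so
$H^2(\ha Y,\OO_{\ha Y})=0$ as well. Hence
$\Pic\ha Y\to H^2(\ha Y,\ZZ)$ is surjective. By \ref{hodge}(b), the
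class $\ti\xi$ is a linear combination of classes $d\log L$ with
$L\in\Pic\ha Y$. Since $e_Y\ne0$, one of these classes has a non-zero
residue at $P$. The corresponding $L$ is not trivial on any punctured
neighborhood of $P$.

This is impossible if $\ha Y=Y$. So $(Y,P)$ is a node, and $L$ defines
a non-zero element of its local class group. This group embeds into
$\Pic Q/\ZZ\cd\O_Q$, where $\O_Q$ denotes the class of type $(1,1)$.
The latter quotient is the second integral cohomology group of the
link, and it is infinite cyclic. We can take $a=c_1(L)$.
\end{proof}

\begin{de}\label{periods}
Let $s\in H^0(X,-K_X)$ be the equation of $Y$. Since $(Y,P)$ is a node
and $(X,P)$ is singular, $(X,P)$ is a hypersurface singularity and $s$
is a part of a coordinate system. By the Morse lemma with parameters,
\[
(X,P)\simeq\{z_1^2+\dots+z_4^2=u^h\},\qquad Y=\{u=0\},\qquad h\ge2.
\]
This proves Theorem~\ref{thm-ladder}(1) for $n=4$.

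To prove (2), assume that a section $\tau\in H^0(X,-hK_X)$ does not
vanish at $P$. Then $\theta:=\tau/s^{h+1}$ is a rational $4$-form on
$X$ with poles only along $Y$. The variety $X$ is smooth along
$Y\setminus\Sing Y$, so $\theta$ has a Leray residue
\[
b\in H^3(Y\setminus\Sing Y,\CC).
\]

The link $L_P$ of $(Y,P)$ is $S^2\times S^3$. Let $\Sigma$ be a cycle
generating $H_3(L_P,\ZZ)$. We claim that $\int_\Sigma b\ne0$. Near $P$
we have
\[
\theta=g\cdot\frac{du}{u^{h+1}}\wedge\nu,\qquad
\nu=\frac{dz_1\wedge dz_2\wedge dz_3}{z_4},
\]
where $g$ is holomorphic and $g(P)\ne0$. In the fiber over $u\ne0$,
consider the vanishing sphere $S_u=\{z\in u^{h/2}\,\mathbb R^4\}$. The
antipodal map preserves the orientation of $S^3$. Hence the holomorphic
function $I(u):=\int_{S_u}g\nu$ is single-valued. The form $\nu$ is
homogeneous of degree $2$ in $z$, and it restricts to a volume form on
the real unit sphere. Therefore
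\[
I(u)=c\,g(P)\,u^h+o(u^h),\qquad c\ne0.
\]

Move $\Sigma$ into the nearby fibers by a trivialization of the family
along $L_P$. The Milnor fiber is a trivial disc bundle over $S_u$, so
in it the displaced cycle is homologous to $\pm S_u$. The union of the
displaced cycles over a small circle $|u|=\delta$ is the Leray tube
over $\Sigma$. Thus
\[
\int_\Sigma b=\pm\frac1{2\pi i}\oint_{|u|=\delta}
I(u)\,\frac{du}{u^{h+1}}=\pm c\,g(P)\ne0,
\]
as claimed. For the class $a$ of Lemma~\ref{lem-node} it follows that
$\int_{L_P}a\cup b\ne0$.

On the other hand, remove from $Y$ small open conical neighborhoods of
all its singular points. We get a compact oriented manifold on which
$a\cup b$ is defined, and whose boundary is the union of the links. So
the sum of the integrals of $a\cup b$ over the links is zero. The class
$a$ vanishes on every link other than $L_P$, because it extends over
the corresponding cone. Hence $\int_{L_P}a\cup b=0$, a contradiction.
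This completes the case $n=4$.
\end{de}

\section{Case $n\ge5$ and proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm-ladder}]
By adjunction, the members $X_j$ of the ladder with $j\ge4$ are Fano.
Each of them is singular at $P$, being a Cartier divisor through a
singular point. Applying Corollary~\ref{cor-cut} successively, we see
that $P$ is not removable on $X_4$. Hence the pair $X_4\supset X_3$ is
as in \ref{setup-four}, and the assertion follows from
Lemma~\ref{lem-node} and \ref{periods}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $P$ be a singular point. The members of $|H_i|$ through $P$ have
only finitely many common points. Starting with $X_n=X$, let $X_{j-1}$
be the intersection of $X_j$ with a general member of $|H_{j-3}|$
through $P$.

By Bertini's theorem $X_{j-1}$ is smooth outside a finite set. It is a
local complete intersection of dimension at least three, hence normal.
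It is connected, being an ample divisor. Moreover,
\[
-(K_{X_j}+X_{j-1})\sim(H_1+\dots+H_{j-4})|_{X_j}.
\]
Thus the $X_j$ form a ladder through $P$.

Since $-K_{X_4}\sim H_1|_{X_4}$, all the systems $|{-}hK_{X_4}|$ with
$h\ge 1$ are base point free. By Theorem~\ref{thm-ladder} the point $P$
is removable. This holds for every singular point, so $X$ is smoothable
by Proposition~\ref{prop-def}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
Theorem~\ref{thm-main} applies with $H_1=(\ell-n+4)H$ and $H_i=H$ for
$i>1$. By Lemma~\ref{lem-van} and Serre duality, the higher cohomology
of $\OO_X$ and of $\OO_X(H)$ vanishes. So $H$ extends uniquely over a
smoothing, together with all its sections. In particular, base point
freeness and the relation $-K\sim\ell H$ persist.

The Milnor fibers of the singular points are $(n-1)$-connected
\cite{Ham71}, so $H^2(X,\ZZ)\simeq H^2(X',\ZZ)$. By the exponential
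sequence these groups are the Picard groups.
\end{proof}

\begin{example}\label{ex-quintic}
A quintic hypersurface is of course smoothable. We use it to show that
Theorem~\ref{thm-main} follows neither from the absence of
local-to-global obstructions nor from Theorem~\ref{thm-curves}.

Let $T$ be the Chebyshev polynomial of degree five. It has two critical
points with value $1$ and two with value $-1$. Following Chmutov,
consider the closure $X\subset\PP^5$ of the hypersurface
\[
T(x_1)+\dots+T(x_5)=1.
\]
It is a Fano fourfold whose singularities are $\binom52\cdot2^5=320$
nodes. All its first order deformations are embedded, so
\[
\dim\Ext^1(\Omega^1_X,\OO_X)<h^0(\OO_{\PP^5}(5))=252.
\]
Hence the map $\Ext^1(\Omega^1_X,\OO_X)\to\bigoplus_PT^1_P$ is not
surjective, although each of its components is.

Now let $X\subset\PP^{n+1}$, $n\ge5$, be a nodal quintic with
hyperplane class $H$, so that $-K_X\sim(n-3)H$. The lines on $X$
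through a node $P$ are given by four equations in $\PP^n$. They sweep
out a set of dimension at least $n-3\ge2$. Therefore
$\varepsilon_1(-K_X;P)=n-3$, and the inequality of
Theorem~\ref{thm-curves} fails.
\end{example}

\begin{thebibliography}{AMPW23}

\bibitem[AI20]{AI20}
F.~Ambro and A.~Ito.
Successive minima of line bundles.
\emph{Adv. Math.}, 365, 2020.

\bibitem[AMPW23]{AMPW23}
D.~Arapura, K.~Matsuki, D.~Patel, and J.~W{\l}odarczyk.
A Kawamata--Viehweg type formulation of the logarithmic
Akizuki--Nakano vanishing theorem.
\emph{Math. Z.}, 303, 2023.

\bibitem[DB81]{DB81}
Ph.~Du~Bois.
Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere.
\emph{Bull. Soc. Math. France}, 109:41--81, 1981.

\bibitem[EV92]{EV92}
H.~Esnault and E.~Viehweg.
\emph{Lectures on vanishing theorems}.
DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[Fri86]{Fri86}
R.~Friedman.
Simultaneous resolution of threefold double points.
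\emph{Math. Ann.}, 274:671--689, 1986.

\bibitem[FL22]{FL}
R.~Friedman and R.~Laza.
Deformations of singular Fano and Calabi--Yau varieties.
arXiv:2203.04823.

\bibitem[GM88]{GM88}
M.~Goresky and R.~MacPherson.
\emph{Stratified Morse theory}.
Springer, 1988.

\bibitem[Ham71]{Ham71}
H.~Hamm.
Lokale topologische Eigenschaften komplexer R\"aume.
\emph{Math. Ann.}, 191:235--252, 1971.

\bibitem[Ima26]{Ima26}
Y.~Imagi.
Deformations of compact Calabi--Yau and Fano varieties with isolated
singularities.
arXiv:2609.00758.

\bibitem[MP19]{MP19}
M.~Musta\c{t}\u{a} and M.~Popa.
Hodge ideals.
\emph{Mem. Amer. Math. Soc.}, 262, 2019.

\bibitem[Nam97]{Nam97}
Y.~Namikawa.
Smoothing Fano $3$-folds.
\emph{J. Algebraic Geom.}, 6:307--324, 1997.

\bibitem[NS95]{NS95}
Y.~Namikawa and J.~H.~M. Steenbrink.
Global smoothing of Calabi--Yau threefolds.
\emph{Invent. Math.}, 122:403--419, 1995.

\bibitem[PS08]{PS08}
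C.~Peters and J.~H.~M. Steenbrink.
\emph{Mixed Hodge structures}.
Springer, 2008.

\bibitem[RT09]{RT09}
S.~Rollenske and R.~P. Thomas.
Smoothing nodal Calabi--Yau $n$-folds.
\emph{J. Topol.}, 2:405--421, 2009.

\bibitem[Ten26]{Ten26}
A.~Tenie.
Global smoothing of singular Fano and Calabi--Yau varieties.
arXiv:2602.07615.

\end{thebibliography}
\end{document}
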